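# A Diphoton Signal from $W'$ Cascades in a Left-Right Symmetric Theory of Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the left-right model with three dark $SU(2)_R$ triplets, $Z'$ cascades were proposed as the source of a diphoton resonance $\Delta^0$ accompanied by missing energy. The gauge boson masses used in that proposal are now excluded. We derive an upper bound on the resonant $Z'$ cascade for arbitrary dark-sector masses, couplings and phases, and show that the same fields support a $W'$ cascade which exceeds it. A sum rule protects the new production mode from suppression by mixing angles, and $W'$ exchange also sets the relic density. We give an explicit example with a 5 TeV $W'$, a 750 GeV $\Delta^0$ and $\Omega h^2\simeq0.12$. In the narrow-width approximation, and under two stated assumptions on the parton densities, its $\Delta^0$ yield is at least 50 times the largest that the $Z'$ cascade can give with the same gauge sector. Its diphoton rate is about equal to its $W'\to tb$ rate.

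## I. Introduction

The diphoton excess at 750 GeV and the diboson excess near 2 TeV were not confirmed by the full Run 2 data [1,2]. Limits on new gauge bosons have also risen. A right-handed $W'$ with Standard Model (SM) coupling strength is excluded below 4.6 TeV by $tb$ searches [3], and benchmark $Z'$ bosons are excluded below 4.8–5.5 TeV [4].

Berlin [5] addressed both excesses with a left-right model containing three dark fermion triplets. The neutral triplet scalar $\Delta^0$ was produced through
$$pp\to Z'\to\chi_1\chi_{2,3}\to\chi_1\chi_1\Delta^0 ,\tag{1}$$
and decayed to photons through loops of charged dark fermions. Scans of several parameter slices gave rates of a few fb together with thermal dark matter, for $m_{W'}\simeq1.9$ TeV and $m_{Z'}\simeq3$–$4$ TeV. The link between a diphoton resonance and dark matter is of interest apart from the anomalies. We ask how large the signal can be once the gauge bosons are heavy.

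Several ingredients of the answer are known. Pure $SU(2)_R$ triplets can freeze out by coannihilation through the $W'$ [6,7]. Decays of the $W'$ into mixed dark multiplets were considered in Ref. [8] as a way of diluting its SM branching fractions. Dev, Mohapatra and Zhang [9] showed that the $W'$ loop makes an unmixed $\Delta^0$ decay to photons, and studied its emission from heavy gauge bosons. Most recently, Lu et al. [10] revisited the model of Ref. [5] with heavy gauge bosons, producing a 95 GeV $\Delta^0$ through Higgs mixing.

Here we bound the rate of Eq. (1) over the entire dark-sector parameter space, and then exceed that bound with
$$pp\to W'\to\text{two heavy dark fermions}\to\Delta^0+\chi_1\chi_1+X .\tag{2}$$
For $m_{W'}=1.9$ TeV and TeV-scale dark matter this process is closed. We find that the thermal dark matter mass lies far enough below $m_{W'}/2$ to open it when the $W'$ is heavier. To our knowledge, neither the bound nor this cascade has been worked out before. All numbers below follow from the displayed formulae and published inputs.

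Section II defines the model and solves its spectrum. Section III treats production, freeze-out and decay, and Sec. IV states the conclusions and their limitations.

## II. The Model

The gauge group $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$ is broken by a bidoublet with $v=174$ GeV and a triplet $\Delta_R:(\mathbf1,\mathbf3,2)$, whose neutral entry is $v_R+\Delta^0/\sqrt2$. Let $s_R=g'/g_R$ and $c_R^2=1-s_R^2$. For $v_R\gg v$,
$$m_{W'}=g_Rv_R,\qquad m_{Z'}=\sqrt2\,m_{W'}/c_R ,\tag{3}$$
and the $Z'$ couples to $(g_R/c_R)(T_{3R}-s_R^2Y)$.

As in Refs. [5,8], the remaining new scalars and the right-handed neutrinos are taken to be too heavy to appear in $W'$ decays. We keep the assumption of Ref. [5] that $\Delta^0$ has negligible mixing with the bidoublet. We take right-handed quark mixing to be nearly diagonal. We also take the ratio of bidoublet expectation values, $\tan\beta$, to be small, so that $W$–$W'$ mixing can be dropped.

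The dark sector consists of the Weyl triplets $T_1:(\mathbf1,\mathbf3,0)$, $T_2:(\mathbf1,\mathbf3,2)$ and $T_3:(\mathbf1,\mathbf3,-2)$, with [5]
$$-\mathcal L\supset\tfrac12M_1\,\mathrm{tr}\,T_1^2+M_{23}\,\mathrm{tr}(T_2T_3)+\lambda_1\mathrm{tr}(T_3T_1\Delta_R)+\lambda_2\mathrm{tr}(T_2T_1\Delta_R^\dagger)+\text{h.c.}\tag{4}$$
The mass eigenstates are three Majorana fermions $\chi_{1,2,3}$ and the Dirac fermions $\chi_{1,2}^\pm$ and $\chi^{\pm\pm}$. The lightest is stable because these fermions have even $B-L$.

Our general bounds allow the four parameters in Eq. (4) to be complex. For the explicit construction we choose
$$0<M_1<M_{23},\qquad\lambda_2=-\lambda_1\equiv\lambda>0,\qquad a\equiv\lambda v_R/\sqrt2 .\tag{5}$$
The dark sector then has an extra parity, like the one noted for singlet-triplet mixing in Ref. [8]. This choice is only a convenience, since the rates vary continuously with $\lambda_1/\lambda_2$.

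Write $T_1$ as a Majorana field $\Sigma^0$ and a Dirac field $\Sigma^+$, and combine $T_{2,3}$ into Dirac fields $\Psi^{0},\Psi^{+},\Psi^{++}$. With a suitable choice of field signs,
$$\mathcal L\supset g_RW'^+_\mu\left(\bar\Sigma^+\gamma^\mu\Sigma^0+\bar\Psi^+\gamma^\mu\Psi^0+\bar\Psi^{++}\gamma^\mu\Psi^+\right)+\text{h.c.}\tag{6}$$
Now split $\Psi^0=(\Psi_S+i\Psi_A)/\sqrt2$ into Majorana fields. The state $\chi_2=\Psi_A$ is unmixed and has mass $M_{23}$. The mass matrices of $(\Sigma^0,\Psi_S)$ and $(\Sigma^+,\Psi^+)$ are
$$\mathcal M_n=\begin{pmatrix}M_1&\sqrt2a\\ \sqrt2a&M_{23}\end{pmatrix},\qquad\mathcal M_c=\begin{pmatrix}M_1+\delta_\Sigma&a\\ a&M_{23}+\delta_+\end{pmatrix},\tag{7}$$
and $m_{\chi^{++}}=M_{23}+\delta_{++}$.

The $\delta$'s are the gauge-loop splittings within each multiplet. A vector boson with coupling $g_V$ shifts a mass $m$ by $-g_V^2\,m\,H_V/16\pi^2$, up to a term common to the multiplet [6,11], where
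$$H_V=2\int_0^1dx\,(1+x)\ln\left[1+\frac{(1-x)\,m_V^2}{x^2m^2}\right].$$
The squared $W'$ coupling of a triplet component is $g_R^2(2-T_{3R}^2)$. Neglecting $m_Z/m$, we obtain
$$\delta_\Sigma=\frac{g_R^2M_1}{16\pi^2}\left(H_{W'}-c_R^2H_{Z'}\right),\quad\delta_+=\frac{g_R^2M_{23}}{16\pi^2}\left[(1+s_R^2)H_{Z'}-H_{W'}\right],\quad\delta_{++}=\frac{g'^2M_{23}}{4\pi^2}H_{Z'} .\tag{8}$$

Each matrix in Eq. (7) is diagonalized by a rotation with $\tan2\varphi=2\mathcal M_{12}/(\mathcal M_{22}-\mathcal M_{11})$. We denote the sines and cosines of the two angles by $s_{n,c}$ and $c_{n,c}$. Then $\chi_1=c_n\Sigma^0-s_n\Psi_S$ and $\chi_3=s_n\Sigma^0+c_n\Psi_S$, and likewise for $\chi_{1,2}^+$.

Table I defines a benchmark. We keep $m_\Delta=750$ GeV for comparison with Ref. [5].

| Quantity | Value |
|---|---|
| $g_R,\ g',\ \lambda$ | 0.9, 0.36, 0.03 |
| $m_{W'},\ m_\Delta,\ M_1,\ M_{23}$ | 5000, 750, 1550, 2270 |
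| $v_R,\ m_{Z'}$ | 5556, 7715 |
| $(H_{W'},H_{Z'})$ at $M_1$; at $M_{23}$ | (9.32, 11.58); (7.52, 9.59) |
| $\delta_\Sigma,\ \delta_+,\ \delta_{++}$ | −3, 42, 71 |
| $m_{\chi_1},\ m_{\chi_2},\ m_{\chi_3}$ | 1513, 2270, 2307 |
| $m_{\chi_1^+},\ m_{\chi_2^+},\ m_{\chi^{++}}$ | 1529, 2330, 2341 |
| $s_n,\ s_c$ | 0.215, 0.149 |

*Table I. The benchmark, with masses in GeV. The first two rows are inputs.*

## III. The Diphoton Signal

We write the signal as $R_{\gamma\gamma}=\sigma_\Delta\,\mathrm{BR}(\Delta^0\to\gamma\gamma)$, where $\sigma_\Delta$ is the cross section weighted by the number of $\Delta^0$ bosons per event. Like Ref. [5], we work with resonant rates at leading order in the narrow-width approximation. Finite-width effects are estimated separately.

### A. Production

A vector boson with coupling $V_\mu\bar\psi_a\gamma^\mu(LP_L+RP_R)\psi_b$ to two distinct fermions has the partial width
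$$\Gamma=\frac{m_V}{48\pi}\left(|L+R|^2F_V+|L-R|^2F_A\right).\tag{9}$$
Here, with $\xi_\pm=(m_a\pm m_b)^2/m_V^2$,
$$F_V=(1-\xi_-)^{3/2}\,\Phi(\xi_+),\qquad F_A=(1-\xi_+)^{3/2}\,\Phi(\xi_-),\qquad\Phi(\xi)=\sqrt{1-\xi}\,(1+\xi/2).$$
We have $(1-\xi)^{3/2}\le\Phi(\xi)\le1$ and $(1-\xi_+)(1-\xi_-)\ge1-\xi_+-\xi_-$. Hence $F_{V,A}\le1$ always, and
$$F_{V,A}\ge\left(1-4M^2/m_V^2\right)^{3/2}\qquad\text{if } m_{a,b}\le M<m_V/2 .\tag{10}$$

**Upper bound on the $Z'$ cascade.** Let $G$ be the matrix of $T_{3R}$ in the neutral mass basis. It is Hermitian with eigenvalues $0,\pm1$, so
$$|G_{12}|^2+|G_{13}|^2\le(G^2)_{11}\le1 .$$
The $Z'\chi_1\chi_j$ vertex has $L=-R^*=(g_R/c_R)G_{1j}$. In units of $g_R^2m_{Z'}/24\pi c_R^2$, Eq. (9) therefore gives $\Gamma(Z'\to\chi_1\chi_{2,3})\le2$.

In the same units, the width into SM fermions is
$$S=\sum_f(T_{3R}-s_R^2Y)^2=\tfrac{21}4-12s_R^2+10s_R^4 .$$
Any further channel only lowers the branching fraction. Thus, for every choice of $M_1$, $M_{23}$ and $\lambda_{1,2}$, the process in Eq. (1) obeys
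$$\sigma_\Delta^{Z'}\le\frac{2}{S+2}\,\sigma(pp\to Z').\tag{11}$$

**A sum rule for the $W'$.** Measure $W'$ widths in units of $\Gamma_0=g_R^2m_{W'}/48\pi$, so that the quarks contribute 9. The couplings of the dark Weyl fields are $g_R/\sqrt2$ times the matrix elements of the raising operator $T_+$. Before phase space, the total weight with which a Weyl mass eigenstate $i$ or its antiparticle appears in $W'^+$ decay is
$$\langle i|T_+T_-+T_-T_+|i\rangle=2\left(2-\langle i|T_{3R}^2|i\rangle\right)\ge2 .\tag{12}$$
The excited states $\chi_2$, $\chi_3$ and $\chi_2^\pm$ contain four Weyl fields. If all dark masses are at most $M<m_{W'}/2$, Eqs. (10) and (12) show that the multiplicity-weighted width into these states is at least
$$8\,\Gamma_0\left(1-4M^2/m_{W'}^2\right)^{3/2},\tag{13}$$
whatever the mixing angles and phases.

Equation (1) has no such protection. On the slice of Eq. (5) it vanishes at tree level, because the $Z'$ connects $\chi_1$ only to $\Psi_A$, which does not couple to $\Delta^0$.

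**The $\Delta^0$ yield.** Rotating Eq. (6) to the mass basis gives vector couplings of magnitude $g_R|C|$, and partial widths $4C^2F_V\Gamma_0$. These are listed in Table II. They satisfy $\sum C^2=3$, as they must for three triplets.

Section III C shows that $\chi_3\to\chi_1\Delta^0$ and $\chi_2^\pm\to\chi_1^\pm\Delta^0$ have branching fractions above 99%. We count no $\Delta^0$ from decays of $\chi_2$ or $\chi^{\pm\pm}$.

| Final state | $C$ | $C^2$ | $F_V$ | $\Gamma/\Gamma_0$ | Number of $\Delta^0$ |
|---|---|---|---|---|---|
| $\chi_1^+\chi_1$ | $c_cc_n+s_cs_n/\sqrt2$ | 0.977 | 0.940 | 3.67 | 0 |
| $\chi_1^+\chi_2$ | $s_c/\sqrt2$ | 0.011 | 0.81 | 0.04 | 0 |
| $\chi_1^+\chi_3$ | $c_cs_n-s_cc_n/\sqrt2$ | 0.012 | 0.80 | 0.04 | 1 |
| $\chi_2^+\chi_1$ | $s_cc_n-c_cs_n/\sqrt2$ | $<10^{-4}$ | 0.80 | 0.00 | 1 |
| $\chi_2^+\chi_2$ | $c_c/\sqrt2$ | 0.489 | 0.558 | 1.09 | 1 |
| $\chi_2^+\chi_3$ | $s_cs_n+c_cc_n/\sqrt2$ | 0.511 | 0.535 | 1.09 | 2 |
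| $\chi^{++}\chi_1^-$ | $s_c$ | 0.022 | 0.79 | 0.07 | 0 |
| $\chi^{++}\chi_2^-$ | $c_c$ | 0.978 | 0.513 | 2.01 | 1 |

*Table II. Dark decays of the $W'^+$. Numerical entries refer to the benchmark.*

The total width is $17.0\,\Gamma_0$ and the $\Delta^0$-weighted width is $5.3\,\Gamma_0$. The mean number of $\Delta^0$ bosons per $W'$ is therefore
$$N_\Delta=0.31,\qquad\sigma_\Delta^{W'}=N_\Delta\,\sigma(pp\to W').\tag{14}$$
For general masses and small mixing, the table reduces to
$$N_\Delta=\frac{10\,\Phi_{23}}{9+4\Phi_1+8\Phi_{23}},\qquad\Phi_i=\Phi(4M_i^2/m_{W'}^2),\tag{15}$$
which does not depend on $\lambda$. By comparison, direct emission $W'\to\Delta^0q\bar q'$ carries a three-body factor $g_R^2/8\pi^2\simeq10^{-2}$.

**Comparison of the two cascades.** The resonant cross section is $\sigma=(3/s\,m_V)\sum c_{q\bar q'}\Gamma(V\to q\bar q')$, where $c_{q\bar q'}$ are the parton integrals of Ref. [12]. This gives
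$$\sigma(pp\to W')=\frac{3g_R^2}{16\pi s}(c_{u\bar d}+c_{d\bar u}),\qquad\sigma(pp\to Z')=\frac{3g_R^2}{8\pi s\,c_R^2}(\kappa_uc_{u\bar u}+\kappa_dc_{d\bar d}),\tag{16}$$
with
$$\kappa_d=\tfrac14-\tfrac13s_R^2+\tfrac5{36}s_R^4,\qquad\kappa_u=\kappa_d-\tfrac13s_R^2c_R^2\le\kappa_d .$$
We neglect heavier flavors and use a common factorization scale. We make two assumptions about the parton densities $f(x)$:

1. At the $W'$ mass, $c_{u\bar u}+c_{d\bar d}\le c_{u\bar d}+c_{d\bar u}$. The difference is a convolution of $u-d$ with $\bar d-\bar u$. The assumption thus holds for a symmetric sea, and for the sign of asymmetry measured up to $x\simeq0.45$ [13].
2. For $x\ge m_{W'}m_{Z'}/s$, the functions $xf(x)/(1-x)^3$ do not increase. At the benchmark this range is $x\ge0.23$. The power 3 is the valence counting-rule exponent, and both the sea and evolution to TeV scales give steeper behavior [14].

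At mass $m$, each parton integral is proportional to
$$\frac1{m^2}\int dy\;x_1f(x_1)\,x_2\bar f(x_2),\qquad x_{1,2}=\sqrt\tau\,e^{\pm y},\quad\tau=m^2/s .$$
Raising $m$ from $m_{W'}$ to $m_{Z'}=km_{W'}$ shrinks the range of $y$ and sends $x_i\to kx_i$. By assumption 2, the integrand is multiplied by at most
$$\left[\frac{1-k(x_1+x_2)+k^2\tau}{1-(x_1+x_2)+\tau}\right]^3 .$$
The derivative of the bracket with respect to $x_1+x_2$ has the sign of $(1-k)(1-k\tau)$, which is negative. The bracket is thus largest at $x_1+x_2=2\sqrt\tau$, and
$$\frac{c_{q\bar q}(m_{Z'})}{c_{q\bar q}(m_{W'})}\le\frac1{k^2}\left(\frac{\sqrt s-m_{Z'}}{\sqrt s-m_{W'}}\right)^6,\qquad k^2=\frac2{c_R^2}.\tag{17}$$

Combining Eqs. (11), (14), (16) and (17) leaves the coupling factor $(S+2)/2\kappa_d$. It exceeds $27/2$ for every $g_R$, because
$$S+2-27\kappa_d=\tfrac12-3s_R^2+\tfrac{25}4s_R^4>0 .$$
We arrive at
$$\boxed{\;\frac{\sigma_\Delta^{W'}}{\max\sigma_\Delta^{Z'}}\ \ge\ \frac{27}2\,N_\Delta\left(\frac{\sqrt s-m_{W'}}{\sqrt s-m_{Z'}}\right)^6\;}\tag{18}$$
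The maximum runs over all dark-sector parameters at fixed $g_R$ and $m_{W'}$, with no relic density requirement. For the benchmark at $\sqrt s=13$ TeV, the right-hand side is $13.5\times0.31\times12.0\simeq50$.

**Absolute rate.** For $g_R=g_L$ at 13 TeV, the next-to-leading-order $W'$ cross section is 151 fb at 3 TeV and 1.08 fb at 5 TeV [15]. The latter has a parton density uncertainty larger than its central value. The fall by a factor of 140 compares with a factor of 11 from the functional form in Eq. (17), which suggests that Eq. (18) is conservative.

Rescaling by $g_R^2/g_L^2=1.91$ gives $\sigma_\Delta^{W'}\simeq0.64$ fb. With $\mathrm{BR}(\Delta^0\to\gamma\gamma)=0.54$ from Sec. III C,
$$R_{\gamma\gamma}\simeq0.3\ \text{fb},\qquad\frac{R_{\gamma\gamma}}{\sigma(pp\to W'\to tb)}=\frac{5.3\times0.54}3\simeq0.95 .\tag{19}$$
The ratio is independent of the parton densities.

The dark decays also weaken the hadronic limits. At the benchmark $g_R^2\,\mathrm{BR}(W'\to q\bar q')=0.43\simeq g_L^2$. Its resonant $tb$ rate therefore equals that of a conventional 5 TeV right-handed $W'$, a mass beyond the limit of Ref. [3]. The $Z'$ is 2 TeV heavier than the limits of Ref. [4].

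The benchmark has $\Gamma_{W'}/m_{W'}=9\%$, and the dark thresholds lie close to the pole. To estimate the effect, we use
$$\sigma_\Delta=\int\frac{d\hat s}{\pi}\,\sigma_{W'}(\sqrt{\hat s})\,\frac{\sqrt{\hat s}\,N_\Delta(\hat s)\,\Gamma_{W'}(\hat s)}{(\hat s-m_{W'}^2)^2+\hat s\,\Gamma_{W'}^2(\hat s)},\tag{20}$$
with $\sigma_{W'}\propto e^{-2.5\sqrt{\hat s}/\text{TeV}}$ fitted to the two cross sections above. A sum in 100 GeV steps gives about two thirds of the narrow-width result, or $R_{\gamma\gamma}\simeq0.2$ fb.

### B. Relic Abundance

Only $\chi_1$ and $\chi_1^\pm$ are populated at freeze-out. They are in chemical equilibrium: Eq. (27) below gives $\Gamma(\chi_1^+)\simeq9\times10^{-13}$ GeV, while the Hubble rate is $5\times10^{-15}$ GeV. The corresponding decay length is 0.2 mm, so $\chi_1^\pm$ does not appear as a stable charged particle at colliders.

At threshold, $W'$ exchange into the nine quark channels gives
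$$(\sigma v)_{0+}=\frac{9g_R^4C^2}{16\pi m_{W'}^2}\,\frac{z^2}{(1-z^2)^2},\qquad z=\frac{m_{\chi_1}+m_{\chi_1^+}}{m_{W'}},\tag{21}$$
where $C$ is the first entry of Table II.

The charged pair annihilates into two hypercharge bosons, and into SM matter through hypercharge and $Z'$ exchange. Neglecting mixing in this small term, a SM field enters with amplitude $b_YY+b_RT_{3R}$, where
$$b_Y=g'^2(1-P),\qquad b_R=g_R^2P,\qquad P=\frac{4m_{\chi_1^+}^2}{4m_{\chi_1^+}^2-m_{Z'}^2}.$$
Summing with weight $1/2$ per Weyl fermion and $1/4$ per complex scalar gives
$$(\sigma v)_{+-}=\frac{g'^4+\frac{41}8b_Y^2+\frac{25}4b_Yb_R+\frac{11}4b_R^2}{16\pi m_{\chi_1^+}^2}.\tag{22}$$
Channels involving $\Delta^0$ are negligible, since its diagonal Yukawa couplings are below $10^{-2}$.

Let $x_f=m_{\chi_1}/T_f$ and $\epsilon=m_{\chi_1^+}/m_{\chi_1}-1$, and define $w(t)=(1+\epsilon)^{3/2}e^{-\epsilon x_f/t}$ with $t=T/T_f$. The standard coannihilation solution [16] is
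$$\Omega h^2=\frac{1.07\times10^9\ \text{GeV}^{-1}\,x_f}{\sqrt{g_*}\,M_{\rm Pl}\int_0^1dt\,\sigma_{\rm eff}},\qquad\sigma_{\rm eff}=\frac{4w\,(\sigma v)_{0+}+2w^2(\sigma v)_{+-}}{(1+2w)^2},\tag{23}$$
where $x_f=\ln[0.076\,(1+2w)M_{\rm Pl}\,m_{\chi_1}\sigma_{\rm eff}/\sqrt{g_*x_f}\,]$ is evaluated at $t=1$.

At the benchmark, $(\sigma v)_{0+}=4.3\times10^{-9}\ \text{GeV}^{-2}$ and $(\sigma v)_{+-}=4.7\times10^{-10}\ \text{GeV}^{-2}$. With $g_*=96$ and $\epsilon=0.0106$ we find $x_f=25.8$. The two weights in $\sigma_{\rm eff}$ integrate to 0.43 and 0.12, so that
$$\int_0^1dt\,\sigma_{\rm eff}=1.9\times10^{-9}\ \text{GeV}^{-2},\qquad\Omega h^2\simeq0.12 ,\tag{24}$$
as observed [17].

The $W'$ pole is Boltzmann suppressed by $e^{-33}$, so the threshold expansion is justified. Equation (23) has the usual accuracy of about 10%. Since $d\ln\Omega/d\ln m_{\chi_1}\simeq-4$, an error of this size is absorbed by a 40 GeV shift of the dark spectrum.

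The coexistence of freeze-out and the cascade extends beyond the benchmark. Keeping $\epsilon\simeq1\%$ and only Eq. (21), the relic condition and the resulting window for Eq. (2) are
$$\frac z{1-z^2}\simeq\frac{m_{W'}}{6.4\,g_R^2\ \text{TeV}},\qquad m_\Delta\lesssim\frac{m_{W'}}2(1-z)\simeq3.2\,g_R^2\,\frac z{1+z}\ \text{TeV}.\tag{25}$$
These hold away from the pole, for $z\lesssim0.8$. At $m_{W'}=5$ TeV the window reaches about 1 TeV for $g_R=0.9$, and about 0.6 TeV for $g_R=g_L$. It widens as the $W'$ becomes heavier.

On the slice of Eq. (5), $G_{11}=0$ and $\Delta^0$ does not couple to quarks. Elastic scattering on nuclei therefore vanishes at tree level.

### C. Decay

The couplings of $\Delta^0$ follow from replacing $a\to a+\lambda\Delta^0/2$ in Eq. (7). The off-diagonal Yukawa couplings are $y_c=\frac\lambda2\cos2\varphi_c$ and $y_n=\frac\lambda{\sqrt2}\cos2\varphi_n$. For a parent of mass $m_a$ and a daughter of mass $m_b$ and momentum $p$,
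$$\Gamma=\frac{y^2p}{8\pi m_a^2}\left[(m_a+m_b)^2-m_\Delta^2\right].\tag{26}$$
This gives 4.9 MeV for $\chi_2^+\to\chi_1^+\Delta^0$ and 8.2 MeV for $\chi_3\to\chi_1\Delta^0$.

The competing decays proceed through off-shell $W'$ and $Z'$ bosons. For a vector transition with splitting $\delta m=m_a-m_b$, the contact interaction gives
$$\frac{d\Gamma}{dq^2}\propto(\delta m^2-q^2)^{3/2}\;\frac{\sqrt{(m_a+m_b)^2-q^2}\,\left[(m_a+m_b)^2+2q^2\right]}{8m_a^3}.$$
The fraction never exceeds one. The width is thus bounded by its no-recoil limit, familiar from wino decay [11], times the largest propagator correction:
$$\Gamma\le\frac{K\,\delta m^5}{240\pi^3v_R^4}\left(1-\frac{\delta m^2}{m_{W'}^2}\right)^{-2}.\tag{27}$$
For $W'$ exchange, $K=3C^2$ per open quark doublet and charge. For $Z'$ exchange, $K=SG^2/2$, where $G$ is the transition element of $T_{3R}$. Mixing of the $Z$ and $Z'$ adds a two-body width $\Gamma\lesssim G^2c_R^4v^2\delta m^3/16\pi v_R^4$.

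For $\chi_3$ the main competitor is $\chi_1^\pm q\bar q'$, with $K=0.22$. For $\chi_2^+$ the competitors are $\chi_1^+Z$ and $\chi_1^+f\bar f$, with $G^2=s_c^2c_c^2=0.022$. Transitions among the heavy states have $\delta m\le60$ GeV and are much slower. The competing widths sum to less than 0.02 MeV in each case, so both branching fractions into $\Delta^0$ exceed 99%.

We now turn to $\Delta^0$ itself, which cannot decay to dark matter because $m_\Delta<2m_{\chi_1}$. Reference [5] used order-one Yukawa couplings to generate its photon width. They are not needed. The $W'$ mass comes entirely from $v_R$, so its loop is suppressed only by $1/v_R$ [9]. The low-energy theorem [18] gives
$$\mathcal L=\frac{\Delta^0}{8\sqrt2\,\pi v_R}\left(\alpha_YA_B\,B_{\mu\nu}B^{\mu\nu}+\alpha_2A_W\,W^a_{\mu\nu}W^{a\mu\nu}\right),\tag{28}$$
with
$$A_B=-7+\frac43+\frac16+\frac43\,\frac{\partial\ln\det\mathcal M_c}{\partial\ln v_R},\qquad A_W=\frac16 .$$
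The terms in $A_B$ come from the $W'$, the $\Delta^{++}$, the heavy Higgs doublet and the dark fermions. Both scalars have masses proportional to $v_R$. The fermion term is only $-0.01$ at the benchmark. Hence
$$\Gamma_{\gamma\gamma}=\frac{\alpha^2m_\Delta^3\,(A_B+A_W)^2}{512\pi^3v_R^2}\simeq1.3\ \text{keV}.\tag{29}$$

With $t_w=\tan\theta_w$, $s_w=\sin\theta_w$ and $m_\Delta\gg m_Z$, the $\gamma\gamma$, $Z\gamma$, $ZZ$ and $WW$ widths are in the ratio
$$(A_B+A_W)^2:2\left(\frac{A_W}{t_w}-A_Bt_w\right)^2:\left(\frac{A_W}{t_w^2}+A_Bt_w^2\right)^2:\frac{2A_W^2}{s_w^4}\;=\;1:0.77:0.04:0.04 .\tag{30}$$
Gauge boson mixing adds a tree-level width $(\sin^42\beta+c_R^8/8)\,v^4m_\Delta^3/128\pi v_R^6$, which is 0.2% of $\Gamma_{\gamma\gamma}$ at small $\tan\beta$. Therefore $\mathrm{BR}(\Delta^0\to\gamma\gamma)\simeq0.54$.

A physical mixing angle $\theta$ with the SM Higgs would add $\theta^2m_\Delta^3/16\pi v^2\simeq(\theta/7\times10^{-5})^2\,\Gamma_{\gamma\gamma}$. The assumption of negligible mixing thus means $\theta\lesssim10^{-5}$, which is a tuning of the scalar potential. For larger but still small $\theta$, Eq. (18) is unaffected, and the resonance appears in $WW$, $ZZ$ and $hh$ instead.

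## IV. Conclusions

We have bounded the resonant $Z'$ cascade of Ref. [5] for all dark-sector parameters, and shown that the same model contains a stronger source of $\Delta^0$ bosons. When $T_1$ is the lightest multiplet, $W'$ coannihilation places the dark matter mass well below $m_{W'}/2$. The heavier triplets can then be pair-produced in $W'$ decays with full gauge strength, and they emit $\Delta^0$ even for small Yukawa couplings.

The gain over the best possible resonant $Z'$ cascade is given by Eq. (18). It is at least 50 for a thermal benchmark with $m_{W'}=5$ TeV. Finite-width effects lower the $W'$ yield by an estimated one third, and the bound does not cover non-resonant production.

The benchmark rate of 0.2–0.3 fb is below the few fb found in Ref. [5] with gauge bosons that are now excluded. Our comparison with $W'$ limits uses resonant rates only. We have not computed detector acceptances, so we make no claim about whether existing diphoton searches [1], or those requiring missing energy [19], already reach this point. Since the diphoton rate is comparable to the $tb$ rate and comes with missing energy, a dedicated search in this channel may be the most sensitive test of such a $W'$.
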